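# Generic arcs and the learning coefficient of single-output tanh networks

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N$ and $H$ be positive integers. We call $J\in\mathbf N^N$ *odd* if $|J|=J_1+\dots+J_N$ is odd. Consider scalar variables $a_1,\dots,a_H$ and vector variables $b_1,\dots,b_H$, each with $N$ components, and let $I_H$ be the ideal generated by the polynomials
$$\sum_{i=1}^H a_i\,b_i^J,\qquad J\text{ odd}.$$
We write $\rho(H)$ for its real log canonical threshold at the origin. If $p_1,\dots,p_l$ generate $I_H$, this is the supremum of the $s$ for which $(\sum p_j^2)^{-s/2}$ is integrable near $0$.

The number $\rho(H)/2$ is the learning coefficient of the network $\sum_i a_i\tanh(b_i\cdot x)$ when the true function is zero. It gives the leading term of the Bayesian generalization error [W2]. Watanabe bounded it from above in [W1], and Aoyagi and Watanabe computed it for $N=1$ in [A-W]. Aoyagi has studied these ideals under the name of Vandermonde matrix type singularities, obtaining general upper bounds and exact values for very small $H$ [A1], [A2]. Further upper bounds are due to Kurumadani [K]. Here we determine $\rho(H)$ for all $N$ and all $H$.

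For $d$ odd, let $n_d$ be the number of odd $J$ with $|J|\le d$, and let $s_d$ be the sum of $J_1$ over these $J$. For $0\le k\le N$, set
$$F_{d,k}(H)=n_d+(H-s_d)\Big(\frac kd+\frac{N-k}{d+2}\Big)-k(N-k)\Big(\frac1d-\frac1{d+2}\Big).$$

**Theorem 1.1.** — *If $H<N$, then $\rho(H)=H$. If $H\ge N$, then*
$$\rho(H)=\min\Big(H,\ \min_{d\text{ odd},\ 0\le k\le N}F_{d,k}(H)\Big).$$
*The complex log canonical threshold of $I_H$ has the same value.*

For instance, when $N=1,2,3,4,5$, the equality $\rho(H)=H$ holds exactly for $H\le 1,4,16,56,211$, respectively. When $N=2$, the next values are $14/3,\ 16/3,\ 88/15,\ 32/5$.

The upper bound is elementary, and bounds of the type $F_{d,0}$ appear in the works cited above. The difficulty lies in the lower bound. For it we use the description of thresholds by codimensions of sets of arcs [M], [E-L-M], which rests on the change of variables formula of motivic integration [D-L]. Arcs were recently applied to linear networks in [Tr].

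In section 2 we reduce to the study of a pair $(f,x)$, where $f$ is an odd polynomial and $x$ is an approximate zero of $f$. In section 3 we bound the space of deformations of an extremal pair. This requires an estimate for the number of polynomials which are small at $x$, obtained in section 4 by Castelnuovo's method of inner projection. Theorem 1.1 is proved in section 5 and applied to networks in section 6. Section 7 contains a partial result for several outputs, a case which we do not settle in general.

## 2. Generic arcs

**(2.1)** Let $K$ be an algebraic closure of $\mathbf C(t)$, with a valuation $v$ extending the $t$-adic one. Every field below is a valued extension of $K$ whose transcendence degree is finite and equals that of its residue field over $\mathbf C$. Its value group is then $\mathbf Q$. We write $\mathcal O$ for the valuation ring and $\mathfrak m$ for its maximal ideal. *Gauss variables* over a field $F$ are integral elements whose residues are algebraically independent over the residue field of $F$.

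We use two standard facts about an algebraically closed field $F$ and extensions $L,L'$ of this kind.

First, a finite dimensional $F$-subspace of $L$ has an orthonormal basis. The Gram–Schmidt process terminates because the data are defined over a discretely valued field.

Second, the tensor product norm on $L\otimes_FL'$ is a valuation, cf. [P]. When the compositum carries this valuation, we say that $L$ and $L'$ are *independent* over $F$. Their residue fields are then linearly disjoint. In particular we may take independent copies over $F$ of any tuple.

A *lattice* in a vector space is a finitely generated $\mathcal O$-submodule which spans it. The *index* $[\Lambda':\Lambda]\in\mathbf Q$ is the valuation of the determinant of a basis of $\Lambda$ in a basis of $\Lambda'$. It is additive in exact sequences. If $\Lambda\subset\Lambda'$, it does not increase on intersecting with a subspace.

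**(2.2)** A $K$-derivation $D$ of $L$ is *bounded* if $D\mathcal O_L\subset\mathcal O_L$, or equivalently if $v(Dh)\ge v(h)$ for all $h$. Let $F\subset L$, and let $u_1,\dots,u_r$ be a maximal system of Gauss variables of $L$ over $F$. Then $L$ is algebraic and unramified over $F(u)$. Hence the bounded $F$-derivations of $L$ form the free $\mathcal O_L$-module on the $\partial/\partial u_i$. It follows also that bounded derivations of $F$ extend to bounded derivations of $L$.

For $z\in L^n$ with coordinates algebraically independent over $F$, put
$$T(z/F)=\{Dz\mid D\text{ a bounded }F\text{-derivation}\},\qquad A(z/F)=[\mathcal O^n:T(z/F)].$$
The number $A(z/F)$ does not depend on $L$, and is unchanged by algebraic extensions of $F$. We abbreviate $A(z/K)$ to $A(z)$, and $A(z/K(y))$ to $A(z/y)$. If $z$ is integral, we call it a *generic arc* over $F$.

For the generic point of a cylinder of arcs, $A$ is the codimension. It is also the logarithmic form of Temkin's Kähler seminorm [Te]. Assertion (3) below corresponds to Lemma 3.4 of [D-L].

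**Lemma 2.2.** — *Whenever the terms are defined:*

1. $A(y,z/F)=A(y/F)+A(z/F(y))$.
2. *$A(z/F)\le A(z/F')$ for $F\subset F'$. If $z$ and $F'$ are independent over $F$, the two lattices $T$ coincide.*
3. *An algebraic change of coordinates over $F$ adds to $A(z/F)$ the valuation of its jacobian.*
4. $A(z/F)\ge\sum v(z_i)$.
5. *If $n=1$ and $F$ is algebraically closed, then $z=z_0+t^ru$, with $z_0\in F$, $u$ a Gauss variable and $r=A(z/F)$.*

*Proof.* — For (1), choose Gauss variables first for $F(y)/F$ and then for $F(y,z)/F(y)$. The jacobian matrix is block triangular. For (2), note that $T(z/F')\subset T(z/F)$, and that in the independent case the same Gauss variables serve for both. Assertions (3) and (4) are immediate. Assertion (5) is the classical description of residually transcendental valuations of $F(z)$. $\square$

**Lemma 2.3.** — *The log canonical threshold of a nonzero proper ideal $\mathfrak a\subset\mathbf C[z_1,\dots,z_n]$ is the minimum of $A(z)$ over the generic arcs with $v(\mathfrak a(z))\ge1$. Every generic arc satisfies $A(z)\ge \operatorname{lct}(\mathfrak a)\,v(\mathfrak a(z))$.*

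*Proof.* — Lift $z$ to a log resolution. Take local coordinates $y_i$ in which $\mathfrak a$ is generated by $\prod y_i^{N_i}$ and the jacobian is a unit times $\prod y_i^{\nu_i-1}$. By (3) and (4), $A(z)\ge\sum\nu_iv(y_i)$, which gives the inequality. If $\nu_1/N_1$ is the threshold, it is attained when $t^{-1/N_1}y_1,y_2,\dots,y_n$ are Gauss variables. $\square$

**(2.4)** Let $\rho_{\mathbf C}$ be the global complex threshold of $I_H$. A resolution defined over $\mathbf R$ shows that $\rho_{\mathbf C}\le\rho(H)$. Let $V_d$ be the space of odd polynomials of degree $\le d$ in $N$ variables. Fix $V=V_{d^*}$, with $d^*$ sufficiently large in terms of $N$ and $H$.

**Proposition 2.4.** — *Every generic arc $(f,x)$ of $V\times\mathbf A^N$ satisfies*
$$A(f)+H\,A(x/f)\ \ge\ \rho_{\mathbf C}\,v(f(x)).\tag{2.4.1}$$
*Equality holds for some generic arc with $v(f(x))=1$.*

*Proof.* — Let $b$ be a generic arc, and let $t^{e_j}$ be the elementary divisors of the matrix $(b_i^J)$. The integral vectors which it annihilates modulo $t$ form a lattice of index $\sum_j(1-e_j)_+$, whether it acts on the left or on the right. By Lemmas 2.2 and 2.3, the ideal $I_H$ and the ideal $(f(b_1),\dots,f(b_H))$ on $V\times(\mathbf A^N)^H$ therefore have the same threshold,
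$$\min_b\Big(A(b)+\sum_j(1-e_j)_+\Big).\tag{2.4.2}$$
Taking for the $b_i$ independent copies of $x$ over $\overline{K(f)}$ gives (2.4.1). Conversely, $A(f,b)\ge A(f)+\sum_iA(b_i/f)$. So if $(f,b)$ computes the threshold, we may take for $x$ a $b_i$ with $A(b_i/f)$ minimal. $\square$

## 3. Deformations of an extremal arc

In this section we assume $\rho_{\mathbf C}<H$. We fix $(f,x)$ with $v(f(x))=1$ giving equality in (2.4.1), and put $c=A(f)$ and $a=A(x/f)$. Thus $c+Ha=\rho_{\mathbf C}$.

**(3.1)** We first choose coordinates adapted to $x$. Let $F_0=\overline{K(f)}$. There is a basis $\xi_1,\dots,\xi_N$ of the integral linear forms over $F_0$ which is orthogonal for $\ell\mapsto v(\ell(x))$. Put $\beta_i=v(\xi_i(x))$, ordered so that $\beta_1\ge\dots\ge\beta_N\ge0$, and
$$|\beta|=\sum\beta_i,\qquad \alpha=\sum_{i<j}(\beta_i-\beta_j)=\sum_i(N+1-2i)\beta_i.$$
Let $g_0$ be the matrix such that $g_0^{-1}x=(t^{-\beta_i}\xi_i(x))_i$. Choose an integral quadratic form $P_0$ over $F_0$ for which
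$$\omega=v\big(1-P_0(g_0^{-1}x)\big)\ge0$$
is maximal. The maximum exists by (2.1).

Adjoin to $F_0(x)$ further Gauss variables, namely the entries of an $N\times N$ matrix $g_1$, the coefficients of a quadratic form $P_1$, and a scalar $u$. Set
$$g=g_0g_1,\qquad P=P_0\circ g_1+t^\omega P_1,\qquad K_1=K(g,P),\qquad F=\overline{K_1(f)},$$
$$X=u\,g^{-1}x,\qquad \tau=t^{-\omega}(u^2-P(X)),\qquad z=(X,\tau).$$
Then $z$ is a generic arc over $F$ with two properties.

* It is *spanning*: over the residue field of $F$, the residues of the $X_i$ are linearly independent, and that of $\tau$ is not in the span of those of the $X_iX_j$.
* It is *conical*: $X_1$ is a Gauss variable over the field generated over $F$ by the $X_i/X_1$ and $\tau/X_1^2$.

Let $t^{w_1},\dots,t^{w_{N+1}}$, with $w_1\ge w_2\ge\cdots$, be the elementary divisors of $T(z/F)$, and put $\eta=\sum w_i$. By Lemma 2.2,
$$a=|\beta|+\omega+\eta .$$
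By Lemma 4.3 below, $w_N=w_{N+1}=0$.

The coordinates $(g_1X,\tau+P_1(X))$ belong to $F_0(x,u)$. In these coordinates the vector $\partial/\partial X_i$ is $(g_1e_i,\partial_iP_1(X))$, and the components of these $N$ vectors are Gauss variables over $F_0(x,u)$. Repeated use of Lemma 4.1 thus gives the following.

**(3.1.1)** *The image of $T(z/F)$ under the projection forgetting $X_1,\dots,X_i$ contains $t^{w_{i+1}}\mathcal O^{N+1-i}$.*

Put $\nu=N(N+1)/2$ and $\mathcal L=T(f/K_1)\subset V(\mathcal O_F)$.

**Lemma 3.2.** — *We have $A(f/g)\le c+\alpha$ and $[V(\mathcal O):\mathcal L]\le c+\alpha+\nu\omega$.*

*Proof.* — Write $g=U\Delta U'$, with $U,U'\in GL_N(\mathcal O)$ and $\Delta=\operatorname{diag}(t^{\beta_i})$. If $D$ is bounded, the $(i,j)$ entry of $U^{-1}(Dg)U'^{-1}$ has valuation at least $\min(\beta_i,\beta_j)$. So $A(g)\ge N|\beta|-\alpha$. Since $A(g/f)=N|\beta|$, the first inequality follows from Lemma 2.2 (1). The second follows in the same way from $A(P/f,g)=\nu\omega$ and $A(P/g)\ge0$. $\square$

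**(3.3)** Give the $X_i$ weight $1$ and $\tau$ weight $2$, and let $W_d$ be the space of forms of weight $d$. Fix an odd $d$. For an odd polynomial $G$ with homogeneous components $G_l$, put
$$\widehat G(X,\tau)=\sum_l G_l(gX)\,\big(P(X)+t^\omega\tau\big)^{(d-l)/2}.$$
This rational function takes the value $u^dG(x)$ at $z$. The map $G\mapsto\widehat G$ is defined over $K_1$ and identifies $V_d$ with $W_d$.

The next lemma is where extremality is used. Its proof starts by differentiating along the parameters, a device familiar from [E-K-L].

**Lemma 3.3.** — *Let $G\in\mathcal L\cap V_d$ and $0\le i<N$. If $\widehat G$ does not involve $X_1,\dots,X_i$, then $v(G(x))\ge1-w_{i+1}$.*

*Proof.* — Write $z=(y,z')$, with $y=(X_1,\dots,X_i)$. Let $G=Df$, with $D$ a bounded $K_1$-derivation, and extend $D$ boundedly to the algebraic closure of $F(z)$. By (3.1.1), there is a bounded $F$-derivation $D'$ such that $D_1=t^{w_{i+1}}D-D'$ kills $z'$.

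Consider the rational function $\varphi(Y)=\widehat f(Y,z')$ of $i$ indeterminates. Applying $D_1$ to its coefficients gives the constant $t^{w_{i+1}}\widehat G(z)$. Let $\varphi_0$ be the value of $\varphi$ at some point of $\mathbf Q^i$. Let $F_1$ be the algebraic closure of the field generated by $K_1(z')$ and the values of $\varphi-\varphi_0$ at rational points. Then $\varphi-\varphi_0$ is defined over $F_1$, and $D_1$ kills $F_1$.

Suppose the lemma is false. Then $v(D_1\varphi_0)<1$, so $\varphi_0$ is transcendental over $F_1$ and
$$r:=A(\varphi_0/F_1)<1.$$
On the other hand, $A(\varphi_0/F_1(y))=A(\varphi(y)/F_1(y))\ge1$. Computing $A(y,\varphi_0/F_1)$ in both orders, we get
$$A(y/F_1)\le A(y/F_1(\varphi_0))-(1-r)\le A(y/F(z'))-(1-r).\tag{1}$$

Take a copy $(y^+,\varphi_0^+)$ of $(y,\varphi_0)$, independent over $F_1$ of everything constructed so far. The point $z^+=(y^+,z')$ satisfies the same valuation conditions over $K_1$ as $z$. By the formulas of (3.1), it therefore comes from an integral point $x^+$ and a unit $u^+$. By (1), $A(z^+/F)\le\eta-(1-r)$. Hence
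$$A(x^+/f)\le A(x^+,u^+/F)\le a-(1-r).$$
By Lemma 2.2 (5), $v(\varphi_0-\varphi_0^+)\ge r$. Moreover
$$\varphi(y^+)=(\varphi_0-\varphi_0^+)+\big(\varphi_0^++(\varphi-\varphi_0)(y^+)\big),$$
and the second summand is a copy of $\varphi(y)$, so it has valuation $1$. Thus $v(f(x^+))\ge r$.

Applying (2.4.1) to $(f,x^+)$ gives $\rho_{\mathbf C}-H(1-r)\ge\rho_{\mathbf C}\,r$. This contradicts $\rho_{\mathbf C}<H$. $\square$

**(3.4)** Among the odd $J$ with $|J|\le d$, let $\mathcal J_i$ be the set of those whose first nonzero entry is $J_i$. For $i<N$, put
$$\sigma_i=\sum_{J\in\mathcal J_i}J_N,\qquad \gamma_i(d)=\sum_{J\in\mathcal J_i}(J_{i+1}-J_i)_+ .$$
Each element of $\mathcal J_i$ is uniquely of the form $J'+l(e_i-e_N)$, with $J'$ supported on $\{i+1,\dots,N\}$ and $1\le l\le J'_N$. Hence
$$\sigma_1+\dots+\sigma_i+\#\mathcal J_i=s_d.\tag{3.4.1}$$
Let $B_d$ be the sum of $(d-|J|)/2$ over the odd $J$ with $|J|\le d$.

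**Proposition 3.4.** — *Let $R$ be a set of odd multi-indices with $|J|\le d+2$, of which $q$ have $|J|=d+2$. Then*
$$c+\alpha\ \ge\ \sum_{J\in R}(1-\beta\cdot J)-\sum_{i<N}(s_d-\gamma_i(d))\,w_i-(B_d+\nu)\,\omega-q(d+2)(w_1+\omega).$$
*When $d=3$ and $N\ge2$, the number $\gamma_{N-1}(3)=1$ may be replaced by $2$.*

*Proof.* — Let $V_R$ be the span of the $\xi^J$ with $J\in R$, and let $V'=V_R\cap V_d$. By Lemma 3.2,
$$c+\alpha+\nu\omega\ge[V_R(\mathcal O):\mathcal L\cap V_R].$$
Let $\Lambda_0$ be the lattice spanned by the $t^{1-\beta\cdot J}\xi^J$. On $V_R$ it has index $\sum_R(1-\beta\cdot J)$. So it remains to bound $[\mathcal L\cap V_R:\Lambda_0\cap V_R]$ from above.

On $V_d$ we have
$$\Lambda_0\ \subset\ \Lambda_1=\{G\mid \widehat G\in tW_d(\mathcal O)\}\ \subset\ \Lambda_2=\{G\mid v(G(x))\ge1\}.$$
Indeed, $G\in\Lambda_0$ means that $t^{-1}\widehat G$ is an integral polynomial in $X$ and $t^\omega\tau$. In particular $[\Lambda_1:\Lambda_0]=B_d\,\omega$. By Lemma 4.3,
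$$[\Lambda_2:\Lambda_1]\le\sum_{i<N}(\sigma_1+\dots+\sigma_i-\gamma_i(d))\,w_i.$$
These bounds remain valid on $V'$.

Filter $V'$ by the subspaces on which $\widehat G$ does not involve $X_1,\dots,X_i$. The successive quotients have dimensions at most $\#\mathcal J_1,\dots,\#\mathcal J_N$. Lemma 3.3 therefore gives
$$[\mathcal L\cap V':\Lambda_2\cap V']\le\sum_{i<N}\#\mathcal J_i\,w_i .$$
By (3.4.1), we have now accounted for every term except the last.

If $G\in\mathcal L\cap V_{d+2}$, then $v(G(x))\ge1-w_1$ by Lemma 3.3. By Lemma 4.2 (a), the corresponding form of weight $d+2$ lies in $t^{1-(d+2)w_1}W_{d+2}(\mathcal O)$. Hence $G\in t^{-(d+2)(w_1+\omega)}\Lambda_0$. This bounds the contribution of $V_R/V'$, which has dimension $q$.

For the final assertion, use Lemma 4.2 (b) at the last step of the recursion (4.3.1). $\square$

## 4. Some lemmas

This section is independent of the extremality assumption.

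**Lemma 4.1.** — *Let $T=\bigoplus t^{w_i}\mathcal Oe_i\subset\mathcal O^m$, with $w_1\ge\dots\ge w_m$. Let $e\in\mathcal O^m$ have a unit as its first coordinate. Then the image of $T$ in $\mathcal O^m/\mathcal Oe$ has elementary divisors $t^{w_2},\dots,t^{w_m}$.*

*Proof.* — The images of $e_2,\dots,e_m$ form a basis. The image of $t^{w_1}e_1$ lies in the span of the images of the $t^{w_i}e_i$, $i\ge2$. $\square$

From now on in this section, $F$ is any algebraically closed field as in (2.1), and $z=(X_1,\dots,X_n,\tau)$ is any conical spanning generic arc over $F$. We define $w_i$, $\eta$ and $W_d$ as before, and set, for $d\ge0$,
$$\Lambda_d(z)=\{G\in W_d\mid v(G(z))\ge0\},\qquad S_d(z)=[\Lambda_d(z):W_d(\mathcal O)].$$
These data are compatible with independent extensions of $F$. The numbers $\sigma_i$ and $\gamma_i$ are defined as in (3.4), using the exponents $J\in\mathbf N^n$ of the monomials $X^J\tau^l$ of weight $d$.

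Since $T(z/F)\supset t^{w_1}\mathcal O^{n+1}$, a partial differentiation lowers $v(G(z))$ by at most $w_1$.

**Lemma 4.2.** —

(a) *If $d\ge1$ and $G\in W_d(\mathcal O)$ is nonzero modulo $\mathfrak m$, then $v(G(z))\le(d-1)w_1$.*

(b) *If $n=2$, then $S_3(z)\le w_1$.*

*Proof.* — (a) If the reduction of $G$ involves $\tau$, some derivative of order at most $d-1$ is a unit constant. If not, some derivative of order $d-1$ reduces to a nonzero linear form in $X$, which is a unit at $z$.

(b) As $z$ is spanning and binary forms split, no nonzero form of weight $1$ or $2$ vanishes at the reduction $\bar z$. A nonzero form of weight $3$ vanishing at $\bar z$ is therefore irreducible. Since $\bar z$ has transcendence degree at least $2$, such a form is unique up to a scalar, and one of its first derivatives is nonzero at $\bar z$. So at most one elementary divisor contributes to $S_3(z)$, and it contributes at most $w_1$. $\square$

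**Lemma 4.3.** — *We have $w_n=w_{n+1}=0$. If $n\ge2$, there is a conical spanning arc $z'$ in $n-1$ variables $X$, over an extension of $F$, with exponents $w_2,\dots,w_{n+1}$ and*
$$S_d(z)\le S_d(z')+\sigma_1\eta-\gamma_1w_1.\tag{4.3.1}$$
*Consequently, $S_d(z)\le\sum_{i<n}(\sigma_1+\dots+\sigma_i-\gamma_i)\,w_i$.*

*Proof.* — If $n=1$, then $X_1$ and $\tau/X_1^2$ are Gauss variables, and all the numbers vanish. We proceed by induction on $n$.

Take an independent copy $z^*=(X^*,\tau^*)$ of $z$ and further Gauss variables $r_2,\dots,r_n$. Over $F'=\overline{F(z^*,r)}$, use the integral homogeneous coordinates
$$X_1,\qquad X'_l=X_l-\frac{X_l^*}{X_1^*}X_1\quad(l\ge2),\qquad \tau'=\tau-\frac{\tau^*}{X_1^{*2}}X_1^2-X_1\sum_l r_lX_l'.$$
In them $z^*=(X_1^*,0,\dots,0)$. The projection $z'=(X',\tau')$ of $z$ is conical and spanning over $F'$.

In the old coordinates, the direction of projection at $z$ is
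$$\Big(\frac{X^*}{X_1^*},\ \frac{2\tau^*X_1}{X_1^{*2}}+\sum_l r_lX'_l\Big).$$
The residues of its components are linearly independent over the residue field of $F(z)$. By Lemma 4.1, $z'$ has exponents $w_2,\dots,w_{n+1}$. In particular $w_n=w_{n+1}=0$.

Filter $W_d$ by the degree $e$ in $X_1$, and write $W'_j$ for the forms of weight $j$ in $X',\tau'$. Let $L_e\subset W'_{d-e}$ be the lattice of the coefficients of $X_1^e$ in those elements of $\Lambda_d(z)$ which have degree $\le e$ in $X_1$. Then
$$S_d(z)=\sum_e[L_e:W'_{d-e}(\mathcal O)],\qquad L_0=\Lambda_d(z').$$
Differentiating $e$ times with respect to $X_1$ gives
$$L_e\subset t^{-ew_1}\Lambda_{d-e}(z').\tag{1}$$

We obtain a second bound by expanding at $z^*$. Let $y=(X_2/X_1,\dots,X_n/X_1,\tau/X_1^2)$, and choose a maximal system of Gauss variables for $F(y)/F$. Taylor expansion in these variables, evaluated at the copy $y^*$, identifies the completion of $F'[y]$ at $y^*$ with a ring $F'[[u_1,\dots,u_n]]$. Since $\Lambda_d(z)$ has a basis over $F$, its elements, dehomogenized by $X_1=1$, expand with integral coefficients. Since $z$ is conical, the jacobian matrix of $y$ with respect to $u$ has exponents $w_1,\dots,w_n$.

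The expansion of $\tau'/X_1^2$ is integral and has no constant term. Its linear term is nonzero modulo $\mathfrak m$, because $X_2/X_1$ has transcendental residue and $r_2$ is a Gauss variable. After an integral formal change of coordinates, we may assume that this expansion is $u_n$.

Give $u_n$ weight $2$ and the other $u_l$ weight $1$. This defines the same filtration as the weights of $X',\tau'$. Taking initial forms, we find a basis $Y_1,\dots,Y_{n-1}$ of the integral linear forms in $X'$ such that
$$L_e\subset M_{d-e},\tag{2}$$
where $M_j$ is the part of weight $j$ of $\mathcal O[t^{-w_1}Y_1,\dots,t^{-w_{n-1}}Y_{n-1},\tau']$. By symmetry in the $Y_l$,
$$\sum_{e\ge1}[M_{d-e}:W'_{d-e}(\mathcal O)]=\sigma_1\eta .$$

Finally, let $1\le e\le d/2$ and $U=Y_1^eW'_{d-2e}$. Let $p_e$ be the total exponent of $Y_1$ in the monomials of weight $d-2e$. Thus $p_e=\sum_{J_1=e}(J_2-e)_+$. We have $M_{d-e}\cap U=t^{-ew_1}Y_1^eM_{d-2e}$. Since $Y_1$ is a unit at $z'$, (1) gives
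$$L_e\cap U\subset t^{-ew_1}Y_1^e\Lambda_{d-2e}(z').$$
The induction hypothesis implies $S_{d-2e}(z')\le p_e(\eta-w_1)$. Using (2), we obtain
$$[M_{d-e}:L_e]\ \ge\ p_e\eta-S_{d-2e}(z')\ \ge\ p_ew_1.$$
As $\sum_ep_e=\gamma_1$, this proves (4.3.1). The last assertion follows by induction. $\square$

## 5. Proof of Theorem 1.1

**(5.1)** *The upper bound.* Since $I_H\subset(a_1,\dots,a_H)$, we have $\rho(H)\le H$.

Assume $H\ge N$. Let $\mu\in\mathbf Q^N$ have its first $k$ entries equal to $1/d$ and the others equal to $1/(d+2)$. For small $\varepsilon>0$, choose $b_1,\dots,b_{N-k}$ in $\varepsilon^{1/(d+2)}$ times small fixed neighbourhoods of the last $N-k$ basis vectors. Choose the other $b_i$ of size at most $\varepsilon^{1/(d+2)}$, and within $\varepsilon^{1/d}$ of the span of the first ones. These $b$ form a set whose measure is comparable to $\varepsilon$ raised to the power
$$H|\mu|-k(N-k)\Big(\frac1d-\frac1{d+2}\Big).$$

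After a bounded shear, which preserves the span of the generators in each degree, we have $b_i^J=O(\varepsilon^{\mu\cdot J})$. The generators are linear in $a$. By the pigeonhole principle, in any fixed cube about $0$, they are $O(\varepsilon)$ on a set of $a$ of measure at least a constant times $\varepsilon$ raised to the power
$$\sum_{J\text{ odd}}(1-\mu\cdot J)_+=n_d-s_d|\mu| .$$
Adding the two exponents gives $\rho(H)\le F_{d,k}(H)$.

**(5.2)** *Inequalities at the corners.* It remains to bound $\rho_{\mathbf C}$ from below. We may assume $\rho_{\mathbf C}<H$, and we use the notation of section 3.

For $j,k\ge0$ with $j+k=N-1$, put
$$H_{d,j}=s_d+j-k,\qquad C_{d,j}=n_d+\frac{j(j+1)}{d+2}-\frac{k(k+1)}d .$$
The point $(H_{d,j},C_{d,j})$ lies on the graphs of $F_{d,k}$ and $F_{d,k+1}$. Also $F_{d,0}=F_{d+2,N}$. So if these points are ordered lexicographically by $(d,j)$, any two consecutive ones lie on the graph of a single $F_{d,k}$.

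Assume that $d>N$, or that $d\ge N-1$ and $k=0$. We average Proposition 3.4 over a random set $R$. The probability that a monomial belongs to $R$ is

* $1-(k+1)/d$ for $\xi_1^{d-1}\xi_l$, with $1\le l\le k$;
* $1$ for the other odd monomials of degree $\le d$;
* $(j+1)/(d+2)$ for $\xi_N^{d+1}\xi_l$, with $N-j<l\le N$;
* $0$ for all others.

The expected cardinality of $R$ is $C_{d,j}$. As $\beta$ is nonincreasing, the expected value of $\sum_R\beta\cdot J$ is at most
$$s_d|\beta|+\sum_i2(i-k-1)\beta_i=H_{d,j}|\beta|-\alpha .$$
Setting $\delta_d=s_d-B_d-\nu$, we obtain
$$c+H_{d,j}\,a\ \ge\ C_{d,j}+\gamma_1(d)\,w_1+\delta_d\,\omega+(j-k)(\eta+\omega)-j(j+1)(w_1+\omega).\tag{5.2.1}$$

We have $w_1\le\eta\le(N-1)w_1$. For $N\ge2$ we also have
$$j(j+1)-(j-k)\le(N-1)^2,\qquad j(j+1)+(k-j)(N-1)\le(N-1)^2.$$
Call $d$ *good* if $\gamma_1(d)$ and $\delta_d$ are both at least $(N-1)^2$. When $N=1$ there are no terms in $w_1$, and we only ask that $\delta_d\ge0$. For good $d$, (5.2.1) gives
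$$c+H_{d,j}\,a\ge C_{d,j}.\tag{5.2.2}$$

Let $h_l$ be the number of monomials of degree $l$ in $N$ variables. Since $\sum_{|J|=m}J_1=h_0+\dots+h_{m-1}$, one finds
$$\delta_1=1-\nu,\qquad \delta_3=2,\qquad \delta_d\ge3+h_2+h_4\quad(d\ge5).$$
For $N\ge2$, direct counting gives
$$\gamma_1(3)=1,\qquad\gamma_1(5)=2+\nu,\qquad\gamma_1(d)\ge\binom{N+3}4\quad(d\ge7).$$
Thus every $d\ge7$ is good, $5$ is good for $N\le5$, $3$ is good for $N\le2$, and $1$ is good for $N=1$. In particular, (5.2.2) holds for all $d>N$ and all $j$.

**Lemma 5.3.** — *Let $d_0$ be the largest odd integer $\le N$. There is $H_1\ge N$ such that*
$$c+H_1a\ \ge\ F_{d_0,0}(H_1)\ \ge\ H_1.$$

*Proof.* — If $N=1$, $N=5$ or $N\ge7$, then $d_0$ is good, and we take $H_1=s_{d_0}+N-1$. The first inequality is (5.2.2). The second holds because
$$n_{d_0}-s_{d_0}=\sum_{J\text{ odd},\ |J|\le d_0}(1-|J|/N)\ge N-1.$$

If $N=4$ or $6$, take the mean of (5.2.1) at $(d_0,N-1)$ and at $(d_0+2,0)$. The terms in $\eta+\omega$ cancel. Both $\gamma_1(d_0)+\gamma_1(d_0+2)$ and $\delta_{d_0}+\delta_{d_0+2}$ are at least $N(N-1)$. This gives
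$$c+51a\ge52\quad(N=4),\qquad c+701a\ge710\quad(N=6),$$
and in both cases the right side is the value of $F_{d_0,0}$.

If $N=3$, we combine two instances of Proposition 3.4, both with $q=0$. The first, with weight $11/14$, has $d=3$ and all the monomials. Its coefficients of $w_1,w_2,\omega$ are $10,9,9$. The second, with weight $3/14$, has $d=5$ and omits only the seven exponents
$$(5,0,0),\ (4,1,0),\ (3,2,0),\ (2,3,0),\ (1,4,0),\ (4,0,1),\ (3,1,1).$$
Its coefficients are $38,41,22$. The three weighted coefficients are at most $16$, and the weighted cardinality of $R$ is $16$. The weighted value of $\alpha+\sum_R\beta\cdot J$ is
$$16|\beta|+\frac{-3\beta_1+2\beta_2+\beta_3}{14}\le16|\beta|.$$
Hence $c+16a\ge16=F_{3,0}(16)$.

If $N=2$, put $\epsilon=\eta+\omega$. Proposition 3.4, with $d=3$ and only $\xi_1^3$ omitted, gives
$$c+\alpha\ge5-4\beta_1-7\beta_2-5\epsilon.\tag{1}$$
The lattice $T(g^{-1}x/K(f,g))$ has index $\epsilon$, so it contains $t^\epsilon\mathcal O^2$. Thus, for any bounded $K(g)$-derivation $D$, we can correct $t^\epsilon D$ by a bounded $K(f,g)$-derivation so that it kills $x$. It follows that $v((Df)(x))\ge1-\epsilon$. Restricting to linear forms and using the first inequality of Lemma 3.2, we get
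$$c+\alpha\ge2-\beta_1-\beta_2-2\epsilon.\tag{2}$$
Two thirds of (1) plus one third of (2) gives $c+4a\ge4=F_{1,0}(4)$. $\square$

**(5.4)** *End of the proof.* Since $c\ge0$ and $c+Ha<H$, we have $a<1$. If $H\le H_1$, Lemma 5.3 would give
$$c+Ha\ge H_1-(H_1-H)a\ge H,$$
a contradiction. So $H>H_1\ge N$.

Consider the sequence which begins with $(H_1,F_{d_0,0}(H_1))$ and continues with the points $(H_{d,j},C_{d,j})$ for $d>N$. By Lemma 5.3 and (5.2.2), the affine function $h\mapsto c+ha$ lies on or above these points. The number $H$ lies between the abscissas of two consecutive points, and these two lie on the graph of some $F_{d,k}$. Only finitely many degrees are involved, so the choice of $d^*$ in (2.4) is legitimate. Therefore
$$\rho(H)\ge\rho_{\mathbf C}=c+Ha\ge F_{d,k}(H).$$
Together with (5.1), this proves Theorem 1.1. $\square$

## 6. Application to learning coefficients

**(6.1)** Fix a probability measure on $\mathbf R^N$ whose support is compact and has nonempty interior. For a network $\phi_\theta(x)=\sum_ia_i\tanh(b_i\cdot x)$ and a true parameter $\theta^*$, put
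$$\mathcal K(\theta)=\|\phi_\theta-\phi_{\theta^*}\|_{L^2}^2 .$$
The *local learning coefficient* at a zero of $\mathcal K$ is the supremum of the $\lambda$ for which $\mathcal K^{-\lambda}$ is integrable near that zero. The *learning coefficient* is defined in the same way by integration against the prior.

**Theorem 6.1.** —

(1) *Suppose the network has $H$ hidden units and the true function is zero. For every smooth compactly supported prior which is positive at the origin, the learning coefficient is $\rho(H)/2$.*

(2) *Suppose the network has $r+H$ hidden units. Let $\theta^*$ have $H$ units equal to zero, and $r$ units with $a_i^*\ne0$, $b_i^*\neq0$ and $b_i^*\ne\pm b_j^*$ for $i\ne j$. Then the local learning coefficient at $\theta^*$ is $\big(r(N+1)+\rho(H)\big)/2$.*

*Proof.* — Locally, $\mathcal K$ is comparable to the sum of the squares of generators of the ideal $\mathfrak b$ generated by the coefficients of $\phi_\theta-\phi_{\theta^*}$ in an orthonormal basis of $L^2$, cf. [W2]. An analytic function on $\mathbf R^N$ which vanishes on the support of the measure is zero. Applying this modulo powers of the maximal ideal shows that $\mathfrak b$ is also generated by the Taylor coefficients at $x=0$.

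All odd Taylor coefficients of $\tanh$ are nonzero. So in case (1), $\mathfrak b$ is $I_H$ at every point. Its real threshold is everywhere at least $\rho_{\mathbf C}=\rho(H)$, with equality at the origin.

In case (2), let $\mathfrak a$ be generated by $I_H$ in the redundant units, and by the $r(N+1)$ coordinates $a_i-a_i^*$, $b_i-b_i^*$ of the other units. Then $\mathfrak b\subset\mathfrak a$. Let $\mathfrak n$ be the maximal ideal at $\theta^*$. Modulo $\mathfrak{na}$, the difference $\phi_\theta-\phi_{\theta^*}$ is a finite sum of these generators, multiplied by nonzero multiples of the functions
$$\tanh(b_i^*\cdot x),\qquad x_l\tanh'(b_i^*\cdot x),\qquad x^J.$$
These functions are linearly independent, as one sees from their nearest complex poles along a general real line through $0$. Nakayama's lemma gives $\mathfrak b=\mathfrak a$. Thresholds add for ideals in disjoint sets of variables, and the result follows. $\square$

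*Remark.* — For $r\ge1$, assertion (2) gives an upper bound for the global learning coefficient. We have not computed the local coefficients at the other parameters representing the same function.

## 7. Remarks on several outputs

For a network with $M$ outputs, one replaces $a_i$ by a vector with $M$ components. Let $\rho_M(H)$ be the resulting threshold. The proof of Lemma 3.3 uses that $\varphi_0$ is a scalar, and we do not obtain $\rho_M(H)$ in general. The methods of section 2 still give the exact value in a range of widths which is very large when $N/M$ is large.

**Proposition 7.1.** — *If $M\le N$ and*
$$H\le1+\sum_{J\text{ odd}}\Big(1-\frac{M|J|}N\Big)_+,$$
*then $\rho_M(H)=MH$.*

*Proof.* — The upper bound is clear. Let $b$ be a generic arc, and fix $j$. Put $F=\overline{K(b_1,\dots,b_{j-1})}$ and $A_j=A(b_j/F)$. Let $m_j$ be the least value of $v(G(b_j))$ for $G\in V(\mathcal O_F)$ vanishing at $b_1,\dots,b_{j-1}$. The lattice
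$$\{G\in V(\mathcal O_F)\mid v(G(b_j))\ge m_j\}$$
has index at most $(j-1)m_j$ in $V(\mathcal O_F)$.

Let $\mu_l$ be the value of $A$ for the $l$-th coordinate of $b_j$, over $F$ and the later coordinates. Then $|\mu|=A_j$. By Lemma 2.2 (5), if $G$ has lexicographic leading term $\kappa x^J$, then $v(G(b_j))\le v(\kappa)+\mu\cdot J$. So the index above is at least
$$\sum_J(m_j-\mu\cdot J)_+\ \ge\ \sum_J\Big(m_j-\frac{A_j|J|}N\Big)_+,$$
where the sums run over the monomials of $V$, and we have used symmetry and convexity. The hypothesis on $H$ now forces $A_j\ge Mm_j$.

The polynomials realizing the $m_j$ form a triangular matrix when evaluated at the $b_i$. Hence the exponents $e_j$ of (2.4) satisfy $\sum e_j\le\sum m_j$, and
$$A(b)+M\sum_j(1-e_j)_+\ \ge\ \sum_jA_j+MH-M\sum_jm_j\ \ge\ MH.$$
As in (2.4.2), the minimum of the left side is the complex threshold. $\square$

## References

[A1] M. Aoyagi, *Log canonical threshold of Vandermonde matrix type singularities and generalization error of a three-layered neural network in Bayesian estimation*, Int. J. Pure Appl. Math. **52** (2009).

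[A2] M. Aoyagi, *Learning coefficient of Vandermonde matrix-type singularities in model selection*, Entropy **21** (2019).

[A-W] M. Aoyagi, S. Watanabe, *Resolution of singularities and the generalization error with Bayesian estimation for layered neural network*, IEICE Trans. **J88-D-II** (2005).

[D-L] J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. **135** (1999).

[E-K-L] L. Ein, O. Küchle, R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. **42** (1995).

[E-L-M] L. Ein, R. Lazarsfeld, M. Mustață, *Contact loci in arc spaces*, Compositio Math. **140** (2004).

[K] Y. Kurumadani, *Upper bounds for local learning coefficients of three-layer neural networks*, arXiv:2603.12785.

[M] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. **15** (2002).

[P] J. Poineau, *Les espaces de Berkovich sont angéliques*, Bull. Soc. Math. France **141** (2013).

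[Te] M. Temkin, *Metrization of differential pluriforms on Berkovich analytic spaces*, in Nonarchimedean and Tropical Geometry, Springer, 2016.

[Tr] Z. Treisman, *Arcs, varieties of complexes, and the learning coefficient of reduced-rank regression*, arXiv:2612.21638.

[W1] S. Watanabe, *Learning efficiency of redundant neural networks in Bayesian estimation*, IEEE Trans. Neural Networks **12** (2001).

[W2] S. Watanabe, *Algebraic Geometry and Statistical Learning Theory*, Cambridge University Press, 2009.
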